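# Rotating Robinson–Trautman black holes and the rigidity of Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Robinson–Trautman construction turns Kähler metrics on $\mathbb{CP}^1$ into radiating, non-rotating vacuum black holes. We prove that rotating analogues exist. Every Kerr metric is the limit of an infinite-dimensional family of radiating, algebraically special vacuum spacetimes with regular null infinity. For subextremal parameters they can be chosen to extend across an event horizon. We also prove a rigidity theorem that assumes no symmetry. A regular type II or D vacuum spacetime with complete null infinity, standard fall-off at both ends and positive final mass is Kerr.

## 1. Introduction

Yau asked whether one can go from complete Kähler manifolds back to physically interesting spacetimes [1]. Aazami and Maschler [2] go in the opposite direction. Their construction requires twist, and their vacuum examples, Kerr and NUT, carry twisting shear-free null congruences. This leads to an older question: **which asymptotically flat vacuum spacetimes carry this kind of complex geometry?** By the Goldberg–Sachs theorem, they are the algebraically special ones.

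Without twist there is a good answer. The field equations reduce to the Robinson–Trautman equation, which is the Calabi flow on $\mathbb{CP}^1$. Chruściel [3] proved that every initial Kähler metric generates a black hole that settles down to Schwarzschild.

With twist, the field equations have been known since the 1960s [4]. To my knowledge, no radiating solution regular on the whole sphere of directions has been shown to exist. The best previous results are the following.

- Algebraically special perturbations of Schwarzschild and Kerr are known to first order, and of Schwarzschild to second order [5, 6]. See also [7, 8].
- Natorf [9] used the Bondi energy as a Lyapunov functional to identify Kerr as the final state of such a solution.
- Mason, and Chruściel and Tod [10], excluded non-flat asymptotically simple examples whose congruence is smooth and transverse to null infinity. Asymptotic simplicity rules out black holes.
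- Dafermos, Holzegel and Rodnianski [11] constructed dynamical black holes converging to Kerr, without the overdetermined condition of algebraic speciality.

### 1.1 The spacetimes

Write the round metric as $2P^{-2}d\zeta\,d\bar\zeta$, with $P=1+\zeta\bar\zeta/2$. On fields of spin weight $s$, put $\eth\eta=P^{1-s}\partial_\zeta(P^s\eta)$. Let $L$ and $M$ be complex fields of spin weights $1$ and $0$, depending on $(u,\zeta,\bar\zeta)$. Set
$$D=\eth+L\partial_u,\qquad b=L_u,\qquad \sigma=DL,\qquad N=\bar\sigma_u,\qquad B=M-D^2\bar\sigma .$$

We use the classical reduction due to Kerr, Debney–Kerr–Schild and Robinson–Robinson–Zund [4, §29.1]. The vacuum metrics with a shear-free geodesic null congruence of nonzero complex expansion are locally exactly the metrics
$$g=2(r^2+\Sigma^2)P^{-2}d\zeta\,d\bar\zeta-2\vartheta\,(dr+Wd\zeta+\bar Wd\bar\zeta+h\vartheta),\tag{1}$$
where
$$\vartheta=du-P^{-1}(L\,d\zeta+\bar L\,d\bar\zeta),\qquad \Sigma=\operatorname{Im}D\bar L,$$
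$$PW=(r+i\Sigma)b+iD\Sigma,\qquad h=\tfrac12+\operatorname{Re}\Big(D\bar b-\frac{M}{r+i\Sigma}\Big),$$
and
$$DM=-3bM,\qquad \operatorname{Im}B=0,\qquad B_u=-|N|^2.\tag{2}$$
Here we have chosen the gauge in which $P$ is round. The functions called $L$ and $m+iM$ in [4] are our $-L/P$ and $M$.

The congruence is $\partial_r$, and $\Sigma$ measures its twist. The Petrov type is II or D exactly where $M\ne0$. If $M\equiv N\equiv0$, the metric is flat.

Call (1) a **regular algebraically special vacuum over an interval $I$** if $L$ and $M$ are defined and solve (2) on all of $I\times S^2$. Then $r=\infty$ is a piece $I\times S^2$ of future null infinity, and the congruence meets it transversally. Up to normalization, $u$ is Bondi time, $\sigma$ is the shear and $N$ is the news [7, 12]. The Bondi four-momentum is
$$\mathsf P(u)=\frac1{4\pi}\int_{S^2}B\cdot(1,\mathbf n)\,dS,\qquad \mathbf n\in S^2\subset\mathbb R^3.$$

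We describe solutions by a complex potential $T$ with $T_u\neq0$, as in [7]. Fix a real $m\ne0$ and put
$$V=1/T_u,\qquad L=-V\eth T,\qquad M=mV^{-3},\qquad Y=V^2D.$$
We show in Section 2 that (2) reduces to
$$\mathcal E(T):=V^{-3}\big(3mV_u+Y^2N\big)=0.\tag{3}$$
For real $T$ this is the Robinson–Trautman equation. The Kerr metric with parameters $(m,a)$, in outgoing coordinates, is given by
$$T_0=u+ia\cos\theta .$$
For $T$ near $T_0$, the map $(T,\bar\zeta)$ embeds the space of rays as a real hypersurface in $\mathbb C\times\mathbb{CP}^1$.

### 1.2 Results

**Theorem A (existence).** *Fix $m\ne0$ and $a\in\mathbb R$. Let $\kappa>0$ satisfy $\kappa|a|<\pi/4$ and lie outside a countable set depending on $(m,a)$. Let $\mathcal K$ be the space of solutions on $[0,\infty)\times S^2$ of the linearization of (3) at $T_0$ whose derivatives of all orders lie in $e^{-\kappa u}L^2$.*

1. *$\mathcal K$ is infinite-dimensional, and each nonzero element has nonzero linearized news.*
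2. *Let $0\neq\dot\varphi\in\mathcal K$ and $k\ge5$. For all small $\varepsilon\ne0$, equation (3) has a solution*
$$T=T_0+\varepsilon\dot\varphi+O(|\varepsilon|^{7/4}e^{-\kappa u}),$$
*where the error bound holds with $k+3$ derivatives. It defines a $C^k$ regular algebraically special vacuum over $[0,\infty)$. This spacetime has $N\not\equiv0$, has $M$ nowhere zero, and converges exponentially to Kerr$(m,a)$. It is twisting if $a\ne0$.*
3. *If $|a|<m$, then $\kappa$ can be chosen so that the region $r>r_+=m+\sqrt{m^2-a^2}$ extends across an event horizon to the Kerr interior. The extension is a $C^3$ algebraically special vacuum.*
4. *Parts 1 and 2 also hold on $(-\infty,0]$, with decay $e^{\kappa u}$.*

Part 4 gives radiating algebraically special vacua of positive mass that approach Kerr exponentially at spatial infinity. So radiation is possible on either half of null infinity. The next theorem shows that it is impossible when the usual conditions hold at both ends.

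**Theorem B (rigidity).** *Consider a smooth regular algebraically special vacuum over $\mathbb R$. Assume that for some $\eta>0$,*
$$N=O(|u|^{-1-\eta}),\qquad N_u=O(|u|^{-2-\eta})\qquad(u\to\pm\infty),\tag{4}$$
*together with all angular derivatives.*

1. *Suppose the Petrov type is everywhere II or D and the final Bondi energy is positive. Suppose the limiting shears $\sigma_\pm$ are purely electric, that is, $\operatorname{Im}\eth^2\bar\sigma_\pm=0$. Then the metric is Kerr.*
2. *If the Petrov type is everywhere III, N or O, then the metric is flat.*

Theorem B assumes no symmetry, analyticity or smallness. It does not cover the mixed case in which $M$ vanishes somewhere but not everywhere. Theorem A gives any prescribed finite regularity near Kerr; I do not claim $C^\infty$.

Theorem B comes from a conservation law that contradicts Bondi mass loss. The difficulty in Theorem A is that (3) is not parabolic once $T$ is complex. At Schwarzschild it is forward parabolic in $\operatorname{Re}T$ and backward parabolic in $\operatorname{Im}T$. At Kerr, $D$ is a Lewy-type operator whose Levi form changes sign. We find an exact cancellation that gives an estimate with loss of derivatives, and we then apply a Nash–Moser iteration.

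## 2. Identities

Since $[\partial_u,D]=b\,\partial_u$, we have $\bar N=Db+b^2$. Put $q=DN$. Direct expansion gives
$$D^2\bar\sigma=\eth^2\bar\sigma+\sigma N+2L\eth N+L^2N_u,\qquad \partial_uD^2\bar\sigma=(D+2b)q+|N|^2.\tag{5}$$
The first and third equations of (2) are therefore equivalent to the first two of
$$DM=-3bM,\qquad M_u=(D+2b)q,\qquad q_u=(D+b)N_u.\tag{6}$$
The last equation in (6) is an identity.

Now let $L$ and $M$ come from an arbitrary potential $T$, and write
$$\partial=V\partial_u,\qquad d\mu=T_u\,du\,dS.$$
Then $DT=0$ and $\partial T=1$. The commutator $[D,\partial]$ is a multiple of $\partial_u$ that annihilates $T$, so it vanishes. Also $\eth T_u+\partial_u(LT_u)=0$. Hence
$$[D,\partial]=0,\quad\text{and both }D\text{ and }\partial\text{ are skew for the complex bilinear form }\int fg\,d\mu.\tag{7}$$
From $L=Du$, $\sigma=D^2u$ and $V=\partial u$ we obtain
$$b=DV/V,\qquad \bar N=D^2V/V.$$

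Thus $M=mV^{-3}$ satisfies the first equation of (6), and the second becomes (3). Suppose (3) holds and $T-T_0$ decays, with its derivatives, at one end. Then $\operatorname{Im}B$ is independent of $u$, and $B\to m$ at that end. So all of (2) holds.

## 3. Proof of Theorem B

**Step 1: a quartic.** Let $\lambda$ be a formal variable of spin weight one, and put $x=\lambda-L$. Define $\psi_0,\dots,\psi_4$ by
$$Q(\lambda)=6Mx^2+4qx^3+N_ux^4=\sum_{j=0}^4\binom4j\psi_j\lambda^j .$$
Up to conventions, these are the asymptotic Weyl components. By (5),
$$\psi_4=N_u,\qquad\psi_3=\eth N,\qquad\psi_2=B+\eth^2\bar\sigma+\sigma N.$$

Let $X=\eth+\lambda\partial_u+\sigma\partial_\lambda=D+x\partial_u+\sigma\partial_\lambda$. Then $Xx=-bx$ and $x_u=-b$. Comparing powers of $x$ shows that (6) is equivalent to $4Q_u=X\partial_\lambda Q$. Comparing powers of $\lambda$ in this equation gives
$$\partial_u\psi_1=\eth\psi_2+2\sigma\psi_3,\qquad \partial_u\psi_0=\eth\psi_1+3\sigma\psi_2.$$

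Fix one end of the $u$-axis. By (2) and (4), $\sigma$ and $B$ converge there. Consequently, in $C^\infty(S^2)$,
$$\psi_2\to f:=B_\pm+\eth^2\bar\sigma_\pm,\qquad \frac{\psi_1}u\to\eth f,\qquad \frac{\psi_0}{u^2}\to\tfrac12\eth^2f,\qquad u\psi_3\to0,\qquad u^2\psi_4\to0.\tag{8}$$
The two classical invariants of a quartic are unchanged by translating $\lambda$, so
$$\psi_0\psi_4-4\psi_1\psi_3+3\psi_2^2=3M^2,\qquad \det(\psi_{i+j})_{0\le i,j\le2}=-M^3.$$
It follows that $M^2\to f^2$ and $M^3\to f^3$ in $C^\infty(S^2)$.

Since $\eth^2\bar\sigma$ is orthogonal to $1$ and $\mathbf n$, the limiting momentum $\mathsf P_\pm$ is the average of $f\cdot(1,\mathbf n)$. By (2),
$$\mathsf P_--\mathsf P_+=\frac1{4\pi}\iint|N|^2(1,\mathbf n)\,du\,dS,\tag{9}$$
and this vector is timelike unless $N\equiv0$.

If $M\equiv0$, then $f=0$ at both ends, so $N\equiv0$. This proves part 2.

**Step 2: the ends.** Assume the hypotheses of part 1. Then $f$ is real, and its average is positive at both ends. Since $\mathbb R\times S^2$ is simply connected, $M=\nu^3$ for a smooth nowhere zero function $\nu$. The equation $D\nu=-b\nu$ reads
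$$\partial_u(L\nu)=-\eth\nu .$$
On the set $\{f\neq0\}$, the function $\nu$ converges locally in $C^1$ to a cube root of $f$. On this set, therefore,
$$L/u\to-\eth f/(3f)\quad\text{locally uniformly}.\tag{10}$$

Divide the equation $Q(L)=0$ by $u^2$ and use (8) and (10). The limit is $3f\eth^2f=4(\eth f)^2$, that is, $\eth^2(f^{-1/3})=0$.

A real function with vanishing trace-free Hessian on a connected open subset of $S^2$ is an affine function of $\mathbf n$. So the real root $f^{-1/3}$ is bounded on each component of $\{f\ne0\}$. Such a component has no boundary and is the whole sphere. Hence
$$f=m_\pm\,(U_\pm^0-\mathbf U_\pm\cdot\mathbf n)^{-3},$$
where $m_\pm>0$ and $U_\pm$ is a future unit timelike vector. Integration gives $\mathsf P_\pm=m_\pm U_\pm$. Also, (10) now shows that $L=O(|u|)$ uniformly.

**Step 3: conservation of rest mass.** By (6),
$$\partial_u(\nu^2)=\tfrac23(D+b)(q/\nu)=\tfrac23\eth(q/\nu)+\tfrac23\partial_u(Lq/\nu).$$
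Therefore
$$\mathcal C=\frac1{4\pi}\int_{S^2}\Big(\nu^2-\frac{2Lq}{3\nu}\Big)dS$$
is independent of $u$. For Robinson–Trautman spacetimes this is the conservation of area under the Calabi flow.

At both ends, $Lq=L\eth N+L^2N_u\to0$. The average of $(U^0-\mathbf U\cdot\mathbf n)^{-2}$ is $1$. Hence $m_-^2=\mathcal C^3=m_+^2$, and $m_-=m_+=:m$. The difference of two future unit timelike vectors is spacelike or zero. So (9) forces $N\equiv0$.

**Step 4: identification.** Now $M=\psi_2=f$. A Lorentz transformation of the Bondi frame preserves the form (1) and rescales $M$ with conformal weight $-3$ [4, §29.1]. We may thus assume $M=m$. Then $b=0$, so $L=\eth\chi$ for a complex function $\chi$ on $S^2$.

The condition $\operatorname{Im}B=0$ becomes $\eth^2\bar\eth^2\operatorname{Im}\chi=0$, so $\operatorname{Im}\chi$ is an affine function of $\mathbf n$. Replace $u$ by $u-\operatorname{Re}\chi$ and rotate the sphere. The potential $u-\chi$ then becomes $T_0$ plus a constant, and the metric is Kerr. ∎

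## 4. The linearized equation

Let $T$ depend on a parameter $\varepsilon$; it need not solve (3). Put
$$\gamma=-V\partial_\varepsilon T,\qquad \mathsf d=\partial_\varepsilon+\gamma\partial_u,\qquad H=D^2-\bar N.$$
Since $\mathsf dT=0$, the argument for (7) shows that $\mathsf d$ commutes with $D$ and $\partial$. Thus $\mathsf dV=\partial\gamma$, $\mathsf d\sigma=D^2\gamma$ and $\partial_\varepsilon\sigma=H\gamma$. Set
$$\alpha=\gamma_u=\mathsf dV/V,\qquad y=\mathsf dN=(\overline{H\gamma})_u+N_u\gamma .$$
Define the real-linear operator $\mathcal L$ by $\mathcal L\gamma=\mathsf d\mathcal E$. Then
$$\mathcal E'(T)(-T_u\gamma)=\mathcal L\gamma-\gamma\,\partial_u\mathcal E(T).\tag{11}$$
We need two forms of $\mathcal L$.

**First form.** Applying $\mathsf d$ to $\mathcal E=-m\,\partial(V^{-3})+D^2(VN)-ND^2V$ gives
$$\mathcal L\gamma=3m\,\partial(V^{-4}\partial\gamma)+H\partial\,\overline{H\gamma}+H\partial(N\gamma)-NH\partial\gamma .$$

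**Lemma 1.** *On test functions, $\mathcal L$ is symmetric for the pairing $\langle\gamma_1,\gamma_2\rangle=\operatorname{Im}\int\gamma_1\gamma_2\,d\mu$.*

*Proof.* Compute $\langle\mathcal L\gamma_1,\gamma_2\rangle$ using (7). The first term is clearly symmetric. The second gives $\operatorname{Im}\int H\gamma_2\,(\overline{H\gamma_1})_u\,du\,dS$, which is symmetric after integrating by parts. The last two give
$$-\operatorname{Im}\int N\big(\gamma_1H\partial\gamma_2+\gamma_2H\partial\gamma_1-(\partial\bar N)\gamma_1\gamma_2\big)\,d\mu,$$
which is also symmetric. ∎

**Second form.** Apply $\mathsf d$ to (3) and to $\bar N=D^2V/V$, using $V_u=\partial V/V$ and $[\mathsf d,Y]=2\alpha Y$. This gives
$$3m\,\partial\alpha+Y^2y+2(YN)Y\alpha+(4Y^2N-3V^3\mathcal E)\alpha=V^3\mathcal L\gamma,\tag{12}$$
$$Y^2\alpha=V^4\big(\bar y+\bar N_u(\gamma-\bar\gamma)\big).\tag{13}$$

Write $T=T_0+\varphi$. Call a coefficient **small** if it is a smooth function of the point of $S^2$ and of the 7-jet of $\varphi$, and it vanishes when that jet does. Examples are $V-1$, $b$, $N$ and $\mathcal E$. On fields of spin weight $-2$, define
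$$Aw=D^4w+3m\,\bar w_u .$$

**Lemma 2.** *The field $w=V^3y$ satisfies*
$$Aw=V^{-5}Y^2(V^3\mathcal L\gamma)+\mathcal R .$$
*Here $\mathcal R$ is a linear combination, with small coefficients, of $D^2w$ and of derivatives of order at most one of $w,\bar w,\alpha,\gamma,\bar\gamma$.*

*Proof.* Apply $V^{-5}Y^2$ to (12). We have
$$V^{-5}Y^4V^{-3}=(D+3b)(D+b)(D-b)(D-3b),$$
in which the coefficient of $D^3$ cancels. Since $[Y,\partial]=-2V_uY$, the remaining terms are $3mV^{-5}\partial Y^2\alpha$ and small multiples of $Y^j\alpha$ for $0\le j\le3$. Substitute (13) for $Y^2\alpha$. ∎

At Kerr, $Aw=0$ is a form of the Teukolsky–Starobinsky condition for algebraically special modes [5]. The absence of $D^3w$ from $\mathcal R$ is essential, because the next estimate does not control that term.

## 5. The basic estimate

In this section we work on $\mathbb R\times S^2$, with norms $\|v\|_t=\|e^{\tau u}v\|_{H^t}$, where $|\tau|\le\kappa$. All fields have finite norms of every order. The function $\varphi$ is smooth with bounded derivatives, and
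$$|\nabla^j\varphi|\le\delta\qquad(j\le d).\tag{14}$$
Here $d$ is a fixed, sufficiently large integer and $\delta$ is small.

Fourier transformation in $u$ and expansion in spherical harmonics show that
$$\|v\|_1\le C\big(\|v_u\|_0+\|\eth^jv\|_{1-j}+\|v\|_0\big).$$
The difference $D^j-\eth^j$ is an operator of order $j-1$ composed with $\partial_u$. So for $j=2,4$,
$$\|v\|_1\le C\big(\|v_u\|_0+\|D^jv\|_{1-j}+\|v\|_0\big).\tag{15}$$

**Lemma 3.** *For $\tau=0$, we have $\|D^2v\|_0\le C(\|v\|_1+\|D^4v\|_0)$.*

*Proof.* Let $J=(1-\partial_u^2+\nabla_{S^2}^*\nabla_{S^2})^{1/2}$, and let $D^*$ denote the ordinary $L^2$ adjoint. On any spin bundle, $DJ^{2t}D^*$ and $D^*J^{2t}D$ have the same principal symbol. Therefore
$$\|D^*g\|_t\le C\big(\|Dg\|_t+\|g\|_{t+1/2}\big).$$
Writing $\|Dg\|_t^2=(D^*J^{2t}Dg,g)$, we deduce
$$\|Dg\|_t^2\le C\|g\|_{t+1/2}\big(\|D^2g\|_{t-1/2}+\|Dg\|_t\big).$$
For $|t|\le1$, the constants involve only a fixed number of derivatives of $L$.

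Put $a_j=\|D^jv\|_{1-j/2}$. We have shown that $a_j^2\le Ca_{j-1}(a_{j+1}+a_j)$ for $j=1,2,3$. By induction on $j$, this gives $a_j\le\beta a_{j+1}+C_\beta a_0$ for every $\beta>0$. Hence $a_2\le C(a_0+a_4)$. ∎

A subscript $0$ on $L$, $D$ or $A$ denotes its value at Kerr. Let $A_0$ act on the pair $(v,\bar v)$ and replace $\partial_u$ by $z\in\mathbb C$. This gives the elliptic family on $S^2$
$$\mathbf A(z)=\begin{pmatrix}(\eth+zL_0)^4&3mz\\3mz&(\bar\eth+z\bar L_0)^4\end{pmatrix}.$$
It is invertible at $z=0$, since $\eth^4$ is an isomorphism from spin weight $-2$ to spin weight $2$. By the analytic Fredholm theorem, it is invertible outside a discrete set $Z$. **The countable set excluded in Theorem A is $\{|\operatorname{Re}z|:z\in Z\}$.**

**Lemma 4.** *For small $\delta$, uniformly in $|\tau|\le\kappa$,*
$$\|v\|_1+\|D^2v\|_0\le C\big(\|Av\|_0+\|v\|_0\big).\tag{16}$$
*For $\tau=\pm\kappa$, the last term can be omitted.*

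*Proof.* Put $\tilde v=e^{\tau T}v$. Since $DT=0$,
$$e^{\tau T}Av=D^4\tilde v+3m\,e^{2i\tau\operatorname{Im}T}\big(\overline{\tilde v}_u-\tau\bar T_u\overline{\tilde v}\big).\tag{17}$$
By (7), there is an exact cancellation:
$$\int (D^4\tilde v)\,\tilde v_u\,du\,dS=\int (D^2\tilde v)\,\partial(D^2\tilde v)\,d\mu=0 .$$
Because $\kappa|a|<\pi/4$ and $\delta$ is small, the real part of $e^{2i\tau\operatorname{Im}T}$ has a positive lower bound. Multiply (17) by $\tilde v_u$, integrate and take real parts. This bounds $\|\tilde v_u\|_{L^2}$ by the right side of (16). Equation (17) then gives the same bound for $\|D^4\tilde v\|_{L^2}$. Applying the unweighted form of (15) and Lemma 3 to $\tilde v$ proves (16).

Now let $\tau=\pm\kappa$. For $|\omega|\le R$, the operators $\mathbf A(-\tau+i\omega)^{-1}$ are uniformly bounded from $H^{-3}(S^2)$ to $L^2(S^2)$. Splitting $e^{\tau u}v$ at the frequency $|\omega|=R$ gives
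$$\|v\|_0\le CR^{-1}\|v\|_1+C_R\|A_0v\|_{-3}\le(CR^{-1}+C'_R\delta)\|v\|_1+C_R\|Av\|_0 .$$
Insert this in (16). Choose $R$ large, and then $\delta$ small. ∎

## 6. Proof of Theorem A(1)

Take $\varphi=0$. The fields with azimuthal numbers $\pm n$ form a sector preserved by $A_0$. In this sector $\|v\|_0\le Cn^{-1}\|v\|_1$. So for large $n$, (16) gives
$$\|v\|_1\le C\|A_0v\|_0\qquad\text{for all }|\tau|\le\kappa.\tag{18}$$
By Plancherel's theorem, $\mathbf A(z)$ is uniformly bounded below on the sector for $|\operatorname{Re}z|\le\kappa$. It has index zero, so its inverse is bounded and holomorphic in that strip.

Let $f$ be smooth and compactly supported in the sector. The inverse Laplace transform gives a solution $v=Gf$ of $A_0v=f$, and $G$ commutes with translations in $u$. By shifting the contour and using ellipticity on $S^2$, all derivatives of $v$ lie in $e^{-\kappa|u|}L^2$.

We claim that for some $f$ supported in $u<0$, the solution $Gf$ does not vanish identically on $u>0$. Suppose not. Then $G$ never spreads supports towards larger $u$.

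Consider the map that sends $u$ to $-u$ and rotates the sphere by $\pi$, exchanging its poles. It sends $T_0$ to $-T_0$, so it preserves $D_0$. Pullback by this map, followed by multiplication by $i$, commutes with $A_0$ and preserves the sector. Hence $G$ does not spread supports towards smaller $u$ either.

Split $f=\sum f_j$ by a partition of unity in $u$, with intervals of length $\ell$ and bounded overlap. The Poincaré inequality and (18) with $\tau=0$ give
$$\|Gf\|_0^2\le C\sum\|Gf_j\|_0^2\le C\ell^2\sum\|f_j\|_0^2\le C\ell^2\|f\|_0^2 .$$
Letting $\ell\to0$ gives $G=0$, which is absurd. This proves the claim.

Each large sector therefore contains a nonzero decaying solution $w$ of $A_0w=0$ on $u\ge0$. Define
$$\alpha=\frac1{3m}\int_u^\infty D_0^2w\,du',\qquad\gamma=-\int_u^\infty\alpha\,du'.$$
Then $D_0^2\alpha=\bar w$, so $y=w$ and $\mathcal L\gamma=3m\alpha_u+D_0^2y=0$. Thus $-\gamma\in\mathcal K$. Different sectors give linearly independent elements.

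Finally, the linearized news of any element of $\mathcal K$ is $y$. If $y=0$, then (12) gives $\gamma_{uu}=0$, and decay gives $\gamma=0$. ∎

## 7. A right inverse

Write $\|f\|_j^+=\|e^{\kappa u}f\|_{H^j([0,\infty)\times S^2)}$. We extend functions from the half-cylinder by a fixed Seeley extension operator, cut off so that supports lie in $u\ge-1$.

**Proposition 5.** *For each integer $K\ge10$ there are $\delta,C>0$ with the following property. Let $\rho\ge1+2\kappa$. Let $\varphi$ be as in (14), supported in $u\geq-1$, and suppose*
$$|\nabla^{d+j}\varphi|\le\delta\rho^j\qquad(0\le j\le K).\tag{19}$$
*If $\|f\|_j^+\le F\rho^j$ for $0\le j\le K$, then the equation $\mathcal L\psi=f$ has a solution on the half-cylinder with*
$$\|\psi\|^+_j\le CF\rho^{j+3}\qquad(0\le j\le K-3).$$

*Proof.* Extend $f$ to the full cylinder. Constants below may depend on $K$, but not on $\rho$ or $\delta$.

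**Step 1: adapted negative norms.** Use the norms of Section 5 with $\tau=-\kappa$. Set
$$\Lambda_0=(1-\partial_u/\rho)^K,\qquad\Lambda=(1-\partial/\rho)^K,\qquad |g|_t=\|\Lambda_0^{-1}g\|_t\quad(|t|\le2).$$
The operator $\Lambda_0$ commutes with complex conjugation, while $\Lambda$ commutes with $D$.

For a coefficient $c$, the Leibniz rule gives
$$\Lambda_0^{-1}c\,\Lambda_0=\sum_{j=0}^K\binom Kj(1-\partial_u/\rho)^{-j}\circ(\rho^{-j}\partial_u^jc).$$
So by (19), multiplication by a small coefficient has norm $O(\delta)$ for $|\cdot|_t$. In particular, (15) with $j=2$ holds in these norms.

Moving derivatives to the left, we also have $\Lambda-\Lambda_0=\sum_{j\le K}(\partial_u/\rho)^j\circ c_j$. Each $c_j$ is a polynomial without constant term in the quantities $\rho^{-i}\partial_u^i(V-1)$, $i\le K$. Thus $\Lambda=\Lambda_0(1+O(\delta))$, and
$$\|\Lambda^{-1}g-\Lambda_0^{-1}g\|_t\le C\delta|g|_t .\tag{20}$$

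If $g$ is a test field, $\Lambda^{-1}g$ is found by solving an ODE from $u=+\infty$. It vanishes for large $u$, and it equals $e^{\rho u}$ times a polynomial in $u$ for very negative $u$. So all its norms are finite, and $D\Lambda^{-1}g=\Lambda^{-1}Dg$.

**Step 2: an a priori estimate.** Let $\gamma$ be a test function, and define $\alpha$ and $w$ as in Section 4. Put
$$\mathcal N=|w|_1+|D^2w|_0+|\alpha|_1 .$$
Because of the weight, $|g|_t\le\kappa^{-1}|g_u|_t$. In particular $|\gamma|_1\le C\mathcal N$. Lemma 2 now gives
$$|Aw|_0\le C|\mathcal L\gamma|_2+C\delta\mathcal N.$$

Let $v=\Lambda^{-1}w$. Since $\Lambda^{-1}$ commutes with $D$, (20) gives
$$\|Av-\Lambda^{-1}Aw\|_0=3|m|\,\|\bar v_u-\Lambda^{-1}\bar w_u\|_0\le C\delta|w|_1.$$
Lemma 4 applied to $v$, together with (20), yields
$$|w|_1+|D^2w|_0\le C|\mathcal L\gamma|_2+C\delta\mathcal N.$$
Equation (12) gives the same bound for $|\alpha_u|_0$, and hence for $|\alpha|_0$. Equation (13) gives it for $|D^2\alpha|_0$. By (15), it holds for $|\alpha|_1$. For small $\delta$ we can absorb the term $C\delta\mathcal N$, and so
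$$|\gamma|_0\le C|\mathcal L\gamma|_2 .\tag{21}$$

**Step 3: duality.** By (21) and the hypothesis on $f$,
$$|\langle f,\gamma\rangle|\le CF|\gamma|_0\le CF|\mathcal L\gamma|_2.$$
The Hahn–Banach theorem gives a distribution $\psi$ such that $\langle\psi,\mathcal L\gamma\rangle=\langle f,\gamma\rangle$ for all test functions $\gamma$, and
$$\|e^{\kappa u}(1+\partial_u/\rho)^K\psi\|_{H^{-2}}\le CF.\tag{22}$$
By Lemma 1, $\mathcal L\psi=f$.

**Step 4: angular regularity.** Define
$$[g]_{t,j}=\big\|\big(1-\rho^{-2}(\partial_u^2+\Delta_{S^2})\big)^{t/2}(1-\rho^{-2}\partial_u^2)^{j/2}(e^{\kappa u}g)\big\|_{L^2},$$
and now let $\alpha=\psi_u$. Then $[\psi]_{t,j}\le\kappa^{-1}[\alpha]_{t,j}$, and (22) gives $[\alpha]_{-2,K-1}\le CF\rho^3$.

Eliminating $y$ from (12) and (13) gives
$$\eth^2\bar\eth^2\bar\alpha=V^{-1}f+P_1\alpha_u+P_2\alpha+P_3\psi ,$$
where the $P_i$ are real-linear differential operators of order at most three. By (19), multiplication by their coefficients is uniformly bounded in these norms for $|t|+j\le K+6$.

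Let $t\ge-2$, $j\ge1$ and $t+j=K-3$. Comparing Fourier multipliers, and then using the last equation, we obtain
$$[\alpha]_{t+1,j-1}\le C\big(\rho^{-4}[\eth^2\bar\eth^2\bar\alpha]_{t-3,j-1}+[\alpha]_{t,j}\big)\le C\big(F+[\alpha]_{t,j}\big).$$
After $K-1$ steps this gives $[\psi]_{K-3,0}\le CF\rho^3$, as required. ∎

## 8. Proof of Theorem A(2)–(4)

**Part 2.** We use Newton's method with smoothing, following Nash and Moser [13]. The operator $\mathcal E$ has order five, and $\mathcal E(T_0)=0$. Fix
$$s=\max(d+2,\,k+5),\qquad p=10(s+3),\qquad K=4p.$$
Let $S_\lambda$ be standard smoothing operators for the norms $\|\cdot\|^+_j$. They satisfy
$$\|S_\lambda\chi\|^+_{s+j}\le C_j\lambda^j\|\chi\|^+_s,\qquad\|(1-S_\lambda)\chi\|^+_5\le C\lambda^{8-K}\|\chi\|^+_{K-3}.$$

Start from $\varphi_0=\varepsilon\dot\varphi$, and write $\mathcal E_n=\mathcal E(T_0+\varphi_n)$. Since $\dot\varphi\in\mathcal K$, we have $\|\mathcal E_0\|_0^+\le C_0\varepsilon^2$. Define $\lambda_0$ by $\lambda_0^{-p}=C_0\varepsilon^2$, and put $\lambda_{n+1}=\lambda_n^{3/2}$. We construct smooth functions $\varphi_n$ such that
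$$\|\mathcal E_n\|^+_0\le\lambda_n^{-p},\qquad\|\varphi_n\|^+_{s+j}\le\delta'\lambda_n^j\quad(0\le j\le K).\tag{23}$$
Here $\delta'$ is fixed so small that (23) implies (14) and (19) for every $\rho\ge\lambda_n$. For small $\varepsilon$, (23) holds at $n=0$.

Assume (23), and write $\lambda=\lambda_n$ and $\rho=\lambda^{5/4}$. The standard tame estimate for composition gives
$$\|\mathcal E_n\|^+_K\le C\|\varphi_n\|^+_{K+5}\le C\lambda^K=C\lambda^{-p}\rho^K.$$
By interpolation, $\|\mathcal E_n\|^+_j\le C\lambda^{-p}\rho^j$ for $0\le j\le K$.

Apply Proposition 5 at $T=T_0+\varphi_n$ to solve $\mathcal L\psi=-\mathcal E_n$. Put
$$\chi=-T_u\psi,\qquad\varphi_{n+1}=\varphi_n+S_{\lambda_{n+1}}\chi .$$
Then $\|\chi\|^+_j\le C\lambda^{-p}\rho^{j+3}$ for $j\le K-3$. Since $\rho^{s+3}=\lambda^{p/8}$,
$$\|\varphi_{n+1}-\varphi_n\|^+_{s+j}\le C\lambda_n^{-7p/8}\lambda_{n+1}^j\qquad(0\le j\le K).\tag{24}$$
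The sum $\sum_n\lambda_n^{-7p/8}$ is $O(|\varepsilon|^{7/4})$. Summing (24) therefore gives the second condition of (23) at step $n+1$.

By (11) and Taylor's formula,
$$\mathcal E_{n+1}=-\psi\,\partial_u\mathcal E_n-\mathcal E'(T)(1-S_{\lambda_{n+1}})\chi+\mathcal Q,$$
where $\|\mathcal Q\|_0^+\le C(\|\chi\|_s^+)^2$. Hence
$$\|\mathcal E_{n+1}\|^+_0\le C\lambda^{-7p/4}+C\lambda_{n+1}^{8-K}\lambda^{-p}\rho^K=C\lambda^{-7p/4}+C\lambda^{12-2p}.$$
When $\lambda_0$ is large, the right side is at most $\lambda^{-3p/2}=\lambda_{n+1}^{-p}$. This closes the induction.

By (24), the sequence $\varphi_n$ converges in $\|\cdot\|_s^+$. Its limit $\varphi$ satisfies
$$\mathcal E(T_0+\varphi)=0,\qquad\|\varphi-\varepsilon\dot\varphi\|^+_s\le C|\varepsilon|^{7/4}.$$
By Section 2, it solves all of (2). The metric (1) involves three derivatives of $T$, so it is $C^k$. Moreover,
$$N=\varepsilon y+O(|\varepsilon|^{7/4}),\qquad M=m+O(\varepsilon),\qquad\Sigma=-a\cos\theta+O(\varepsilon),$$
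where $y\not\equiv0$ is the linearized news of $\dot\varphi$. This proves part 2.

**Part 3.** Let $\kappa_+=(r_+-m)/(2mr_+)$ be the surface gravity of Kerr. With $c=\sqrt{1-a^2/m^2}$,
$$\kappa_+|a|=\frac c2\sqrt{\frac{1-c}{1+c}}<0.151<\frac\pi{20}.$$
(The maximum occurs at $c=(\sqrt5-1)/2$.) So we can choose an allowed $\kappa$ with $\kappa>5\kappa_+$.

For $r$ near $r_+$, the difference $g-g_{\rm Kerr}$ and its first $k$ derivatives are $O(e^{-\kappa u})$ in outgoing Kerr coordinates. Pass to ingoing Kerr coordinates, which are regular on the future horizon. In these coordinates
$$u=-\kappa_+^{-1}\log(r-r_+)+\text{a smooth function},$$
and the azimuth changes by a multiple of $\log(r-r_+)$ plus a smooth function.

Each tensor index and each derivative costs at most one factor of $(r-r_+)^{-1}$. So the derivatives of order $j\le3$ of $g-g_{\rm Kerr}$ are
$$O\big((r-r_+)^{\kappa/\kappa_+-2-j}\big),$$
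and they tend to zero at the horizon. Setting $g=g_{\rm Kerr}$ on the horizon and in the Kerr interior therefore gives a $C^3$ algebraically special vacuum metric.

Every exterior point reaches null infinity along $\partial_r$. No future causal curve crosses the null hypersurface $r=r_+$ outwards. So this hypersurface is the event horizon.

**Part 4.** The substitution $T(u)\mapsto-T(-u)$ carries solutions of (3) with parameters $(-m,-a)$ to solutions with parameters $(m,a)$. Apply parts 1 and 2 to $(-m,-a)$, adding the corresponding values of $\kappa$ to the excluded countable set. ∎
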